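\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MX}{\mathcal{X}}
\newcommand{\MY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{A Maximum Rank Theorem for the Homogeneous Complex Monge-Amp\`ere Equation in a $\C$-Convex Ring with One Rough Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

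\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\C^n$, $n\geq2$, be a bounded $\C$-convex domain and $K\subset\Omega$ a compact $\C$-convex set with interior points. Let $\Phi$ solve the homogeneous complex Monge-Amp\`ere equation in $\Omega\setminus K$, with boundary values $0$ and $1$. Hu proved that $dd^c\Phi$ has rank $n-1$ when both boundaries are smooth and strongly $\C$-convex. We show that if just one of them is, then almost everywhere the rank is $n-1$ and the level sets are strongly $\C$-convex, with a sharp bound for their eccentricity. With no assumption on either boundary the sublevel sets are still $\C$-convex, but the rank can vanish on an open set.
\end{abstract}

\section{Introduction}
\subsection{Related Research and the Main Results}
A classical question about elliptic equations in a ring is which properties of the two boundary components pass to the level sets of the solution with boundary values $0$ and $1$. For convexity and the Laplacian or $p$-Laplacian, Gabriel \cite{Gab} and Lewis \cite{Lew} answered it by comparing values at several points. Korevaar \cite{Kor} gave an approach through a constant rank theorem.

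Convexity is also inherited for the homogeneous complex Monge-Amp\`ere equation \cite{LLS}; see \cite{Hu} for related work of Duval and for more history. This equation is degenerate, so one also asks whether the complex Hessian has the largest possible rank, $n-1$. Lempert \cite{L81,L85} proved this for Green's functions of strongly convex and strongly $\C$-convex domains. Ross and Witt Nystr\"om \cite{RWN} showed that maximum rank can fail in a related Dirichlet problem. Our setting is the following.

\begin{definition}[$\C$-Convex Rings]
An open or compact set $E\subset\C^n$ is $\C$-convex if $l\cap E$ and $(l\cup\{\infty\})\setminus E$ are connected for each complex line $l$. A $\C$-convex ring is a set $\MR=\Omega\setminus K\subset\C^n$, $n\geq2$, where $\Omega$ is a bounded $\C$-convex domain and $K\subset\Omega$ is a compact $\C$-convex set with nonempty interior. We call $K$ and $\Omega$ its plates.
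\end{definition}

\begin{problem}[The Dirichlet Problem in a $\C$-Convex Ring]\label{prob}
Find $\Phi\in C(\overline\MR)$, plurisubharmonic in $\MR$, with
\[
(dd^c\Phi)^n=0\ \text{ in }\MR,\qquad \Phi=0\ \text{ on }\partial K,\qquad \Phi=1\ \text{ on }\partial\Omega.
\]
\end{problem}

The solution exists (Lemma \ref{lem:solve}) and is unique. We extend it by $0$ to $K$, and put
\[
\Omega_t=\{\Phi<t\},\qquad K_t=\{\Phi\leq t\}\qquad(0<t<1).
\]
For a real function $\rho$ that is twice differentiable at a given point, write
\[
\MA(X)=\sum\rho_{j\bar k}X_j\overline{X_k},\qquad \MB(X)=\sum\rho_{jk}X_jX_k.
\]

\begin{definition}
A level set of $\rho$ is strongly $\C$-convex at a noncritical point if $|\MB(X)|<\MA(X)$ for all complex tangent vectors $X\neq0$ there.

A plate is {\bf regular} if it is a smoothly bounded domain, or the closure of one, whose boundary is strongly $\C$-convex everywhere. Its {\bf angle} is then $\arcsin\max(|\MB|/\MA)$, the maximum being taken over the nonzero complex tangent vectors of the boundary. Any other plate has angle $\pi/2$. The angles of $K$ and $\Omega$ are denoted by $\theta_0$ and $\theta_1$.

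A plate is {\bf strictly} $\C$-convex if every limit of complex hyperplanes missing it meets its closure in at most one point.
\end{definition}

When both plates are regular, $\Phi$ is $C^{1,1}$ by Guan \cite{Guan}. In this case Hu \cite{Hu} proved that $|\nabla\Phi|$ is bounded below, that $dd^c\Phi$ has rank $n-1$ in the weak sense, and that the sublevel sets are strongly $\C$-convex. His constants depend on the $C^{1,1}$ norm and on the convexity moduli of both plates, so they are lost when either plate degenerates. Our main result leaves one plate arbitrary: it may have corners, flat pieces or a fractal boundary.

\begin{theorem}[Maximum Rank with One Regular Plate]\label{thm:main}
Suppose that at least one plate of $\MR$ is regular. Then $\Phi$ is $C^1$ and locally semiconvex in $\MR$, and the following hold.
\begin{enumerate}
\item[(i)] $|\nabla\Phi|$ has a positive lower bound in $\MR$ outside any neighborhood of the boundary of the other plate.
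\item[(ii)] At almost every point of $\MR$, the matrix $(\Phi_{j\bar k})$ has rank exactly $n-1$ and the level set of $\Phi$ is strongly $\C$-convex. The measure $\mu=d\Phi\wedge d^c\Phi\wedge(dd^c\Phi)^{n-1}$ has the same null sets in $\MR$ as Lebesgue measure.
\item[(iii)] At every point of $\{\Phi=t\}$, $0<t<1$, where $\Phi$ is twice differentiable, and for every complex tangent vector $X$,
\begin{equation}\label{eq:angle}
|\MB(X)|\leq\sin\big((1-t)\theta_0+t\theta_1\big)\,\MA(X).
\end{equation}
\item[(iv)] If $K$ is regular and $q>2/(1-t)$, or if $\Omega$ is regular and $q>2/t$, there is $c>0$ with
\begin{equation}\label{eq:order}
|\partial\Phi(z)\cdot(z-z')|\geq c|z-z'|^q\qquad\text{for }z,z'\in\{\Phi=t\}.
\end{equation}
If both plates are regular, this holds with $q=2$ and $c$ independent of $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
For two regular plates, (i), (ii) and (iv), with Guan's regularity, give Hu's theorem. Even then (\ref{eq:angle}) strengthens the convexity estimate of \cite{Hu}: its constant depends only on the two angles. The ratio $|\MB|/\MA$ is the projective invariant studied in \cite{Bar}.
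\end{remark}

\begin{theorem}[Arbitrary Rings]\label{thm:general}
Let $\MR$ be any $\C$-convex ring and $0<t<1$.
\begin{enumerate}
\item[(i)] $\Omega_t$ and $K_t$ are $\C$-convex.
\item[(ii)] If $\Phi(z)=t$, there is a holomorphic map $f:\{0<\Ree\zeta<1\}\to\MR$ with $f(t)=z$ and $\Phi(f(\zeta))=\Ree\zeta$. In particular,
\[
\limsup_{z'\to z}\frac{|\Phi(z')-\Phi(z)|}{|z'-z|}\geq\frac{\min(t,1-t)}{\operatorname{diam}\Omega}.
\]
\item[(iii)] If one plate is strictly $\C$-convex, then so is $K_t$, and the current $(dd^c\Phi)^{n-1}$ vanishes on no nonempty open subset of $\MR$.
\end{enumerate}
\end{theorem}

When the plates can be approximated by regular ones, part (i) can be deduced from Hu's theorem. Such approximations were constructed under smoothness assumptions by Jacquet \cite{Jac}, Edigarian \cite{Edi} and Gupta \cite{Gup}. Nikolov and Zwonek \cite{NZ} use them to obtain analogous convexity statements for Kobayashi balls.

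The next result shows how far these theorems can be pushed.

\begin{proposition}[Sharpness]\label{prop:sharp}\leavevmode
\begin{enumerate}
\item[(a)] For a ball inside a concentric polydisc, $(\Phi_{j\bar k})$ can vanish on the coordinate axes and (\ref{eq:order}) can fail for all $q<2/(1-t)$. So ``almost every'' is necessary in Theorem \ref{thm:main}(ii).
\item[(b)] There are smooth, convex, strongly pseudoconvex plates in $\C^2$ for which $\Phi$ is pluriharmonic on a nonempty open subset of $\MR$.
\item[(c)] Given $\vartheta_0,\vartheta_1\in[0,\pi/2)$, there are regular plates in $\C^2$, with angles arbitrarily close to $\vartheta_0,\vartheta_1$, such that each level set $\{\Phi=t\}$ has a point of twice differentiability where $|\MB|/\MA=\sin((1-t)\vartheta_0+t\vartheta_1)$.
\end{enumerate}
\end{proposition}

We do not decide whether (\ref{eq:order}) always holds at the endpoint exponent.

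\subsection{Main Ideas of the Proof}
We never differentiate the equation. Instead we study $\Phi$ together with the solution $\Psi$ in the dual ring, whose points are hyperplanes. Duality of this kind was used by Lempert \cite{L85} for smooth Green's functions. Its Legendre analogue is used to study Monge-Amp\`ere leaves in \cite{BCKR,YY}. In Section \ref{sec:dual} we establish it for all $\C$-convex rings, using the cross theorem and a linking argument in the spirit of Alexander \cite{Ale}.

Section \ref{sec:leaves} constructs pairs of holomorphic strips $(f,g)$, one in each ring. They are barycenters of representing measures, a device from the theory of hulls with convex fibers \cite{AW,Slo}.

The key fact, proved in Section \ref{sec:grad}, is that for two such pairs the holomorphic function $1-f\cdot\tilde g$ has uniformly bounded argument away from the rough plate. Harmonicity of this argument gives (\ref{eq:angle}). Its boundedness carries the quasi-distance of the regular boundary, familiar from \cite{LS}, to every level set. In Section \ref{sec:rank} we deduce that the Gauss map cannot send a set of positive measure to a null set, much as for quasiconformal maps \cite{Geh} and quasiconformal gradients \cite{KM}. This gives the rank.

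\subsection{Notation and Conventions}
We assume $0\in\inte K$. We write $z\cdot w=\sum z_jw_j$ and $H_w=\{z:z\cdot w=1\}$, and regard $\partial\rho$ as the vector $(\rho_j)$. For $p=(z,w)$ and $p'=(z',w')$, put
\[
h(p,p')=1-z\cdot w'.
\]
Let $S_b=\{0<\Ree\zeta<b\}$, $S=S_1$ and $\Gamma_s=\{\Ree\zeta=s\}$. The harmonic measure of $S_b$ at $t$ is $\omega_t^b$, and $\omega_t=\omega_t^1$. Thus $\omega_t^b(\Gamma_0)=1-t/b$. Hardy spaces on strips are transplanted from the disc, and boundary values are understood almost everywhere.

The letters $c,C$ denote positive constants that may change, and $\asymp$ means comparability. Twice differentiable means having a second order Taylor expansion. For a semiconvex $C^1$ function this holds almost everywhere, by Alexandrov's theorem, and is equivalent to differentiability of the gradient at the point.

\section{The $\C$-Convexity and the Dual Ring}\label{sec:dual}
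\subsection{Dual Complements and Solvability}
Let $E^*=\{w:z\cdot w\neq1\text{ for all }z\in E\}$. We use the following facts from \cite[Chapter 2]{APS}; for (F4) see also \cite[\S5]{L85} and \cite{Bar}.
\begin{enumerate}
\item[(F1)] If $E$ is a bounded open (compact) $\C$-convex set with $0\in\inte E$, then $E^*$ is a bounded compact (open) $\C$-convex set with $0\in\inte E^*$, and $E^{**}=E$.
\item[(F2)] Nonempty open $\C$-convex sets are homeomorphic to balls. Compact $\C$-convex sets are polynomially convex.
\item[(F3)] A bounded domain is $\C$-convex if, at each boundary point, the set of hyperplanes through that point which miss the domain is nonempty and connected.
\item[(F4)] If $D=\{\rho<0\}\ni0$ is regular, each complex tangent hyperplane meets $\overline D$ in one point, and $(\overline D)^*$ is a regular domain with closure $D^*$. The Gauss map $\gamma=\partial\rho/(z\cdot\partial\rho)$ is a diffeomorphism $\partial D\to\partial D^*$.
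\end{enumerate}
Thus $\MR^*=K^*\setminus\Omega^*$ is a $\C$-convex ring, and its dual is $\MR$. Define
\[
\Phi=\sup\{u\in PSH(\Omega):u\leq1,\ u|_K\leq0\},
\]
and define $\Psi$ on $K^*$ in the same way from $\Omega^*$.

By (F2), $1-z\cdot w$ has a continuous logarithm $L$ on the cross $(K\times K^*)\cup(\Omega\times\Omega^*)$, with $L(0,0)=0$. Indeed, we normalize by $L(z,0)=0$ on the first piece and $L(0,w)=0$ on the second, and these branches agree on the connected set $K\times\Omega^*$. Fix $C_0$ with $\log|1-z\cdot w|\leq C_0-1$ on $\Omega\times K^*$, and put
\[
P=1/(C_0-L).
\]
Then $\Ree P>0$, and $P\to0$ uniformly as $z\cdot w\to1$.

\begin{lemma}\label{lem:solve}
$K$ is locally pluriregular and $\Omega$ is hyperconvex. The function $\Phi$ is continuous on $\overline\Omega$ and solves Problem \ref{prob}. Each $\Omega_t$ is connected.
\end{lemma}
\begin{proof}
The function $\max_{w\in\Omega^*}(-\Ree P(\cdot,w))$ is continuous, negative and plurisubharmonic. It tends to $0$ at $\partial\Omega$ because $\Omega^{**}=\Omega$.

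Let $a\in K$ and let $U$ be a ball about $a$. The regularized extremal function $u$ of $K\cap U$ in $U$ vanishes on $K\cap U$ outside a pluripolar set. Choose a line through $a$ and another point of $\inte K$ which meets this set in a polar set. The line meets $K$ in a nondegenerate continuum, which is not thin at $a$. Hence $u(a)=0$.

Continuity, the boundary values and maximality in $\MR$ now follow from \cite[\S4.5]{Kli}. By maximality each component of $\Omega_t$ meets the connected set $K$.
\end{proof}

\subsection{Duality of the Solutions}
Let
\[
W=\{(z,w)\in\Omega\times K^*:\Phi(z)+\Psi(w)<1\},\qquad
\MX=\{(z,w)\in\Omega\times K^*:z\cdot w=1\}.
\]
Recall that an open sublevel set of a continuous plurisubharmonic function on a Stein manifold is Stein and Runge.

\begin{proposition}\label{prop:weak}
$L$ and $P$ extend holomorphically to $W$, with $e^L=1-z\cdot w$ and $\Ree P>0$. In particular,
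\begin{equation}\label{eq:weak}
\Phi(z)+\Psi(w)\geq1\qquad\text{on }\MX.
\end{equation}
\end{proposition}
\begin{proof}
We use the cross theorem of Siciak and Zahariuta, in the form of \cite{AZ}. If $A\subset D$ and $B\subset G$ are locally pluriregular subsets of bounded pseudoconvex domains, a separately holomorphic function on $(A\times G)\cup(D\times B)$ extends holomorphically to the set where the two relative extremal functions have sum less than $1$. This extends $L$. The set $W=\bigcup_t\Omega_t\times\{\Psi<1-t\}$ is connected, so $e^L=1-z\cdot w$ throughout $W$.
\end{proof}

Since $K^{**}=K$ and $\Psi<1$ on $K^*$, it follows that $\Phi>0$ in $\MR$.

\begin{proposition}\label{prop:strong}
For $z\in\MR$ and $w\in\MR^*$,
\begin{equation}\label{eq:strong}
\Phi(z)=1-\min_{H_z\cap K^*}\Psi,\qquad \Psi(w)=1-\min_{H_w\cap\Omega}\Phi.
\end{equation}
\end{proposition}
\begin{proof}
By symmetry it suffices to prove the first formula. The set $\MX$ is a Stein manifold of dimension $2n-1$. Its projections $\pi:\MX\to\MR$ and $\pi':\MX\to\MR^*$ are surjective submersions. Their fibers are hyperplane sections of $K^*$ and $\Omega$, hence topological balls. By the Leray spectral sequence with compact supports and Poincar\'e duality, each projection induces an isomorphism in real homology over every open subset of its image.

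Fix $z\in\MR$ and $0<\e<\min(\Phi(z),1-\Phi(z))$. Lift the class of the boundary of a small smooth neighborhood of $K$ to a $(2n-1)$-cycle $c_0$ in $\MX\cap\{\Phi<\e\}$. Then $\pi c_0$ has winding number $1$ about $0$ and winding number $0$ about $z$.

The complement of $\MR^*$ in the sphere $S^{2n}$ has two components. By Alexander duality, $H_{2n-1}(\MR^*)$ is generated by the boundary of an arbitrarily small neighborhood of $\Omega^*$. So $c_0$ is homologous in $\MX$ to a cycle $c_1$ in $\MX\cap\{\Psi<\e\}$. The cycle $\pi c_1$ winds once about $0$, and by (\ref{eq:weak}) it misses the connected set $\Omega_{1-\e}$. Hence it winds once about $z$.

Both cycles lie in the Runge subset $\MY=\MX\cap\{\Phi+\Psi<1+\e\}$. For a Runge pair of Stein manifolds of dimension $2n-1$, the relative homology vanishes in degrees above $2n-1$ \cite{AN}. Thus $H_{2n-1}(\MY)\to H_{2n-1}(\MX)$ is injective, and $c_1-c_0$ bounds a chain in $\MY$. Since the winding numbers about $z$ differ, the projection of this chain contains $z$. This gives $w\in H_z\cap K^*$ with $\Psi(w)<1+\e-\Phi(z)$. Let $\e\to0$.
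\end{proof}

Consequently,
\begin{equation}\label{eq:duallevels}
\Omega_t^*=\{\Psi\leq1-t\},\qquad K_t^*=\{\Psi<1-t\},
\end{equation}
and the same holds with $\Phi$ and $\Psi$ exchanged. For $0\leq t\leq1$ put
\[
Z_t=\{(z,w)\in\overline\Omega\times\overline{K^*}:\ z\cdot w=1,\ \Phi(z)=t,\ \Psi(w)=1-t\}.
\]
The set $Z_0=\{(z,w)\in K\times\overline{K^*}:z\cdot w=1\}$ depends only on $K$.

\section{Foliation Structure}\label{sec:leaves}
A {\bf leaf} is a holomorphic map $p=(f,g):S\to\MX$ with $p(\zeta)\in Z_{\Ree\zeta}$ for all $\zeta$. Its boundary values lie in $Z_0$ and $Z_1$. By Montel's theorem the space $\MF$ of leaves is compact. We record two facts.
\begin{enumerate}
\item[(L1)] A holomorphic map $(f,g):S\to\MX$ with $f\in K$ on $\Gamma_0$ and $g\in\Omega^*$ on $\Gamma_1$ is a leaf. Indeed, the maximum principle gives $\Phi\circ f\leq\Ree\zeta$ and $\Psi\circ g\leq1-\Ree\zeta$, and (\ref{eq:weak}) forces equality.
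\item[(L2)] For leaves $p,\tilde p$, the function $h(p,\tilde p)$ vanishes everywhere or nowhere. This is Hurwitz's theorem, since $1-f(\zeta)\cdot\tilde g(\zeta+\e)\neq0$ for $\e>0$ by (\ref{eq:weak}).
\end{enumerate}

\begin{definition}
The plate $K$ is {\bf tame} if $K=\overline{\inte K}$, the function $\Imm L$ is bounded on $K\times K^*$, and both projections $(z,w)\mapsto z$ and $(z,w)\mapsto w$ are injective on $Z_0$.
\end{definition}

\begin{proposition}\label{prop:leaves}
Let $K$ be tame and $0<t<1$. Evaluation at $t$ is a homeomorphism $\MF\to Z_t$, and $Z_t$ projects homeomorphically onto $\{\Phi=t\}$ and onto $\{\Psi=1-t\}$. The sets $\Omega_t$, $K_t$ and their duals are $\C$-convex.
\end{proposition}

We first construct measures whose barycenters will be the leaves. We write $\alpha(F)=\int F\,d\alpha$.

\begin{lemma}\label{lem:measures}
Let $\Phi(a)<t<1$. There is a measurable family of probability measures $\alpha_\xi$, $\xi\in\partial S$, on a fixed compact subset of $\Omega$, carried by $K$ when $\xi\in\Gamma_0$, with the following property. For each holomorphic $F$ on $\Omega$, the function $\xi\mapsto\alpha_\xi(F)$ is the boundary function of an element of $H^\infty(S)$ whose value at $t$ is $F(a)$.
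\end{lemma}
\begin{proof}
Choose $s<1$ with $\Phi(a)<st$, and let $0<\e<s$. Let $u$ be the largest plurisubharmonic function on $\Omega_s$ with $u\leq1$, and $u\leq0$ on $\Omega_\e$. Gluing $\max(su,\Phi)$ with $\Phi$ shows that $su\leq\Phi$, so $u(a)<t$.

By Poletsky's theorem \cite{Pol}, $u(a)$ is the infimum, over closed analytic discs $\phi$ in $\Omega_s$ centered at $a$, of the normalized length of the part of the circle mapped outside $\Omega_\e$. So some such $\phi$ maps a set $A$ of normalized length $1-t$ into $\Omega_\e$. Let $\psi$ be the holomorphic map from the disc to $S$ with $\psi(0)=t$ whose real part is $0$ on $A$ and $1$ on the rest of the circle. Let $\alpha^\e$ be the image of normalized length under $(\psi,\phi)$. It is a measure on $\partial S\times K_s$.

Let $\chi$ map $S$ conformally onto the unit disc, with $\chi(t)=0$. By the mean value property,
\[
\int F(z)\,d\alpha^\e=F(a),\qquad\int\chi(\xi)^kF(z)\,d\alpha^\e=0\quad(k\geq1).
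\]
Taking $F=1$ shows that the first marginal is $\omega_t$. Pass to a weak limit as $\e\to0$ and disintegrate it over $\omega_t$. The identities persist, and they express the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:leaves}]
{\bf Step 1: uniqueness.} If $h(p,\tilde p)$ has a zero, then $f\cdot\tilde g\equiv1$ by (L2). On $\Gamma_0$ the pairs $(f,g)$, $(f,\tilde g)$ and $(\tilde f,\tilde g)$ all lie in $Z_0$, so they coincide. Hence $p=\tilde p$. In particular, a leaf is determined by $f(t)$, and also by $g(t)$.

{\bf Step 2: concentration of the measures.} Call $t$ generic if $t$ is not a local minimum value of $\Phi$ and $1-t$ is not one of $\Psi$. This excludes countably many values. Let $t$ be generic and $(a,b)\in Z_t$. Choose $a_j\to a$ and $b_k\to b$ with $\Phi(a_j)<t$ and $\Psi(b_k)<1-t$.

Lemma \ref{lem:measures} gives families $\alpha^j_\xi$ for the points $a_j$. Applied to $\MR^*$ in the variable $1-\zeta$, it gives families $\beta^k_\xi$ for the points $b_k$, carried by $\Omega^*$ on $\Gamma_1$. For fixed $j,k$, the measures $\alpha^j_\xi\otimes\beta^k_\xi$ are carried by one compact subset of $W$, and $(a_j,b_k)\in W$. We have
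\[
\int_{\partial S}(\alpha^j_\xi\otimes\beta^k_\xi)(P)\,d\omega_t=P(a_j,b_k).
\]
Indeed, this identity holds for products $F(z)G(w)$ in place of $P$, and their sums approximate $P$ because $W$ is Runge in $\Omega\times K^*$.

Now $\Ree P>0$ on $W$. On $K\times K^*$, where $\Imm L$ is bounded, we have $\Ree P\geq c|1-z\cdot w|$. Therefore
\[
\int_{\Gamma_0}\iint|1-z\cdot w|\,d\alpha^j_\xi\,d\beta^k_\xi\,d\omega_t\leq C|P(a_j,b_k)|\longrightarrow0\qquad(j,k\to\infty).
\]
After passing to subsequences, there are probability measures $\alpha_\xi$ on $\overline\Omega$ and $\beta_\xi$ on $\overline{K^*}$ such that $\alpha^j_\xi(F)\to\alpha_\xi(F)$ and $\beta^k_\xi(G)\to\beta_\xi(G)$ weakly$^*$ in $L^\infty(\omega_t)$ for all continuous $F,G$. Approximate $|1-z\cdot w|$ uniformly by sums of products, and let $j\to\infty$ and then $k\to\infty$. We find that $\alpha_\xi\otimes\beta_\xi$ is carried by $Z_0$ for almost every $\xi\in\Gamma_0$. By tameness both factors are point masses there.

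{\bf Step 3: the barycenters form a leaf.} The barycenters $f(\xi)$ of $\alpha_\xi$ and $g(\xi)$ of $\beta_\xi$ belong to $H^\infty(S)$, with $f(t)=a$ and $g(t)=b$. We have $f\cdot g=1$ on $\Gamma_0$, hence on $S$.

Let $w\in\Omega^*$ and $F=e^{L(\cdot,w)/m}$, which is bounded on $\Omega$. A weak$^*$ limit of $\alpha^j_\xi(F)$ is an $H^\infty$ function equal to $F\circ f$ on $\Gamma_0$. So $1-f\cdot w$ has a holomorphic $m$-th root for every $m$. It is nonzero at $t$, so it has no zeros. Thus $f(S)\subset\Omega^{**}=\Omega$.

If $G$ is holomorphic near $\overline{K^*}$, then $\beta_\xi(G)$ is an $H^\infty$ function equal to $G\circ g$ on $\Gamma_0$. The choice $G=1/(1-z\cdot w)$ shows that $1-z\cdot g$ has no zeros for $z\in\inte K$. By Hurwitz's theorem the same holds for $z\in K$, so $g(S)\subset K^*$. For polynomials $G$ we get $G(g(\xi))=\beta_\xi(G)$ on all of $\partial S$. Since $\Omega^*$ is polynomially convex, $g\in\Omega^*$ on $\Gamma_1$. By (L1), $(f,g)$ is a leaf.

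{\bf Step 4: the remaining levels.} By Steps 1--3 and (\ref{eq:strong}), the map $e_s:(f,g)\mapsto f(s)$ is a homeomorphism $\MF\to\{\Phi=s\}$ for generic $s$. Suppose $z\in\MR$ lies in the image of no $e_s$, and choose generic $s<\Phi(z)<s'$. Then $e_s$ and $e_{s'}$ are homotopic in $\C^n\setminus\{z\}$.

By Borsuk's criterion \cite[Chapter XI]{ES}, the inclusion of a compact set $A$ in $\C^n\setminus\{z\}$ is null-homotopic exactly when $z$ is in the unbounded component of $\C^n\setminus A$. This holds for $A=\{\Phi=s\}$, because some hyperplane through $z$ misses $K_s$. It fails for $A=\{\Phi=s'\}$, a contradiction.

So every point of $\MR$ lies on a leaf, and likewise every point of $\MR^*$. If $(z,w)\in Z_t$, the leaves through $z$ and $w$ coincide by Step 1. This proves the first assertion. By (\ref{eq:duallevels}), exactly one hyperplane through each point of $\partial\Omega_t$ misses $\Omega_t$. The $\C$-convexity follows from (F3), (F1) and (\ref{eq:duallevels}), applied to both rings.
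\end{proof}

\section{Estimates for Gradients and Arguments}\label{sec:grad}
In Sections \ref{sec:grad}--\ref{sec:rank} we assume that $K$ is regular, so that $K^*$ is regular too. We state the conclusions for $\Phi$. They hold for $\Psi$ by exchanging $z$ with $w$ and $f$ with $g$ in the arguments following Lemma \ref{lem:lambda}. By duality this also proves Theorem \ref{thm:main} when the regular plate is $\Omega$.

By (F4) and Lemmas \ref{lem:arg} and \ref{lem:taylor}, $K$ is tame and
\begin{equation}\label{eq:plate}
|z-z'|^2+|w-w'|^2\leq C|h(p,p')|\qquad\text{for }p,p'\in Z_0.
\end{equation}
For a leaf put $\lambda=f'\cdot g=-f\cdot g'$.

\begin{lemma}\label{lem:lambda}
The function $\lambda$ has no zeros. For each $b<1$ it is bounded on $S_b$, uniformly over $\MF$.
\end{lemma}
\begin{proof}
In a thin shell around $K$, compare $\Phi$ with a harmonic function and with a small multiple of a plurisubharmonic defining function. This gives $\Phi\asymp\dist(\cdot,K)$.

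Expand $F_\e(\zeta)=1-f(\zeta)\cdot g(\zeta+\e)=\e^k\lambda_k(\zeta)+O(\e^{k+1})$, with $k\geq1$ and $\lambda_k\not\equiv0$. By Hurwitz's theorem $\lambda_k$ has no zeros. The coefficient of $\e$ is $\lambda$, so we must show $k=1$.

For $\xi\in\Gamma_0$ we have $\Phi\geq\e$ on $H_{g(\xi+\e)}\cap\Omega$, and hence $|F_\e(\xi)|\geq c\e$. The function $u_\e=C_0-\log|F_\e|$ is positive, bounded and harmonic on $S_{1/2}$. On $\Gamma_{1/2}$ we have $\omega_s^{1/2}\leq Cs\,\omega_{1/4}^{1/2}$ for $0<s\leq1/4$. Thus
\[
u_\e(s)\leq\log(C/\e)+Cs\,u_\e(1/4).
\]
Divide by $\log(1/\e)$ and let $\e\to0$ to get $k\leq1+Csk$. Letting $s\to0$ gives $k=1$.

For the bound, Cauchy's estimate lets us assume $t=\Ree\zeta\leq1/2$. Choose $a\in K$ with $|a-f(\zeta)|\leq Ct$. The function $L(a,g(\cdot))$ has bounded imaginary part on $S$, so its derivative at $\zeta$ is $O(1/t)$. This gives $|a\cdot g'(\zeta)|\leq C|1-a\cdot g(\zeta)|/t\leq C$. Since $|g'(\zeta)|\leq C/t$, we conclude that $|f(\zeta)\cdot g'(\zeta)|\leq C$.
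\end{proof}

Let $(z,w)=(f(t),g(t))$. By the implicit function theorem, there is a holomorphic function $\eta$ near $z$ with $\eta(z)=t$ and $z'\cdot g(\eta(z'))=1$. By (\ref{eq:weak}) and Taylor's formula,
\begin{equation}\label{eq:eta}
\Phi\geq\Ree\eta,\qquad 1-z'\cdot w=\lambda(t)\,\big(t-\eta(z')\big)\big(1+O(|z'-z|)\big).
\end{equation}
As $\MF$ is compact, the size of the neighborhood and all bounds are uniform when $t$ stays in a compact subset of $(0,1)$.

So $\Phi$ is touched from below at each point by a function with locally uniformly bounded second derivatives, and is therefore locally semiconvex. The gradient of the touching function depends continuously on $z$, by Proposition \ref{prop:leaves}. The same holds for $\Psi$. Hence both functions are $C^1$, with
\begin{equation}\label{eq:gradient}
2\partial\Phi(z)=w/\lambda(t),\qquad 2\partial\Psi(w)=z/\lambda(t).
\end{equation}
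Since $|z|$ and $|w|$ are bounded below, Lemma \ref{lem:lambda} proves Theorem \ref{thm:main}(i). Also, the Gauss map $\gamma=\partial\Phi/(z\cdot\partial\Phi)$ is the homeomorphism $\MR\to\MR^*$ that sends $z$ to $w$.

By (\ref{eq:eta}) and Proposition \ref{prop:leaves}, Lemma \ref{lem:arg} applies to $\Omega_t$, and likewise to $K_t^*$. In particular,
\begin{equation}\label{eq:tame}
K_t\text{ and }\Omega_t^*\text{ are tame for }0<t<1.
\end{equation}
For distinct $p,p'\in Z_t$, $0\leq t<1$, put $\Lambda(p,p')=L(z,w')$, using the continuous extension given by Lemma \ref{lem:arg}. If $\Omega$ is regular, this also makes sense for $t=1$.

\begin{lemma}\label{lem:key}
Let $b<1$; if both plates are regular, $b=1$ is also allowed. There is $M$ such that, for any distinct leaves $p,\tilde p$, the function $\Lambda(p(\zeta),\tilde p(\zeta))$ is holomorphic on $S_b$, has boundary values $\Lambda(p(\xi),\tilde p(\xi))$, and satisfies $|\Imm\Lambda|\leq M$. Moreover, for $h=h(p,\tilde p)$ and $0<t<b$,
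\begin{equation}\label{eq:variance}
\int_{\partial S_b}\big(\log|h(\xi)|-\log|h(t)|\big)^2\,d\omega_t^b\leq M^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $b<1$ and let $\e>0$ be small. The map $(f(\zeta),\tilde g(\zeta+\e))$ sends $S_b$ into a compact subset of $W$, so its composition with $L$ is bounded and holomorphic. Its boundary values lie in $K\times K^*$ and $K_b\times K_b^*$, where $|\Imm L|\leq M$.

Let $\e\to0$ in the Poisson formula for the imaginary part. Since $h\not\equiv0$, its boundary values are nonzero almost everywhere, and dominated convergence gives the first assertions. For $b=1$, argue also with $L(f(\zeta-\e),\tilde g(\zeta))$ on $\{1/2<\Ree\zeta<1\}$.

Finally, $\Lambda\in H^2(S_b)$, and the real and imaginary parts of an $H^2$ function have the same variance with respect to harmonic measure. This gives (\ref{eq:variance}).
\end{proof}

\section{Convexity Estimates}
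\subsection{Proving (\ref{eq:order})}
Let $p,\tilde p$ be the leaves through distinct points $z',z$ of $\{\Phi=t\}$, and let $t<b<1$. The function $(1-\zeta/b)\Lambda$ is a product of $H^2$ functions, so it lies in $H^1(S_b)$. By (\ref{eq:plate}) and Lemma \ref{lem:key}, on both boundary lines
\[
2\log|f-\tilde f|\leq\Ree\big((1-\xi/b)\Lambda\big)+C(1+|\xi|).
\]
Integrating against $\omega_t^b$ gives $|z-z'|^2\leq C|h(t)|^{1-t/b}$. By (\ref{eq:gradient}) and Lemma \ref{lem:lambda}, $|h(t)|\leq C|\partial\Phi(z)\cdot(z-z')|$. Taking $b$ close to $1$ proves (\ref{eq:order}).

If both plates are regular, then $2\log|f-\tilde f|\leq\Ree\Lambda+C$ on $\partial S$, hence on $S$. Lemma \ref{lem:lambda}, applied to both rings, bounds $\lambda$ on all of $S$. This gives $q=2$ with a uniform constant.

\subsection{Proving (\ref{eq:angle})}
For distinct $p,p'$ on one level put $\Theta(p,p')=\Imm(\Lambda(p,p')+\Lambda(p',p))$. By (\ref{eq:branch}), as $p'\to p$,
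\begin{equation}\label{eq:Theta}
\Theta(p,p')=\Arg\ell_z(z')+\Arg\ell_{z'}(z)+2\sigma(z)+o(1).
\end{equation}

Let $\Phi$ be twice differentiable at $z$, and let $p=(z,w)\in Z_t$. Since $\Phi\geq t$ on $H_w\cap\Omega$, we have $|\MB|\leq\MA$ on complex tangent vectors. Suppose $|\MB(X)|>\MA(X)\sin\theta$ for some such $X$, where $0\leq\theta<\pi/2$. It suffices to prove $\theta\leq(1-t)\theta_0+t\theta_1$.

Multiplying $X$ by suitable unimodular numbers, we make $\MA(X)+\MB(X)$ nonzero with argument $\theta$, or with argument $-\theta$. By Lemma \ref{lem:taylor}(c) and (\ref{eq:Theta}), there are $p_j^\pm\to p$ in $Z_t$ with
\[
\Theta(p,p_j^+)-\Theta(p,p_j^-)\to4\theta.
\]
Use the same letters for the leaves through these points, and let $\Delta_j(\zeta)$ be the same difference evaluated along the leaves. By Lemma \ref{lem:key}, the $\Delta_j$ are uniformly bounded harmonic functions on $S_b$, for $t<b<1$.

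The leaves $p_j^\pm$ converge to $p$ on $\Gamma_b$. So $\limsup\Delta_j\leq2\pi$ there, by (\ref{eq:Theta}) and (\ref{eq:halfplane}). By (\ref{eq:variance}) and (\ref{eq:plate}), they converge to $p$ in measure on $\Gamma_0$, and so almost everywhere along a subsequence. Lemma \ref{lem:taylor}(b) then gives $\limsup\Delta_j\leq4\theta_0$ on $\Gamma_0$. By Fatou's lemma,
\[
4\theta\leq4\theta_0(1-t/b)+2\pi t/b.
\]
Letting $b\to1$ proves the claim when $\theta_1=\pi/2$. If $\Omega$ is regular, take $b=1$ and treat $\Gamma_1$ like $\Gamma_0$.

\section{The Rank Estimate}\label{sec:rank}
We identify $z\in\MR$ with $p=(z,w)=(z,\gamma(z))$ and write $t=\Phi(z)$; primed points have primed data. Levels are confined to a compact subinterval of $(0,1)$, which we enlarge slightly when needed. Constants may depend on it.

\subsection{A Quasi-Distance on the Ring}
Put
\[
d(z,z')=|h(p,p')|+|h(p',p)|=|(z'-z)\cdot w'|+|(z'-z)\cdot w|,
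\]
and $B(z,r)=\{z'\in\MR:d(z,z')<r\}$.

\begin{lemma}\label{lem:quasi}
We have
\[
d(z,z')\asymp|h(p',p)|+|t-t'|,\qquad d(z,z'')\leq C\big(d(z,z')+d(z',z'')\big).
\]
The Euclidean diameter of $B(z,r)$ tends to $0$ with $r$, uniformly in $z$.
\end{lemma}
\begin{proof}
The identities
\begin{align*}
h(p,p')+h(p',p)&=(z-z')\cdot(w-w'),\\
h(p,p'')&=h(p,p')+h(p',p'')+(z-z')\cdot(w'-w''),
\end{align*}
together with (\ref{eq:plate}), show that on $Z_0$
\begin{equation}\label{eq:quasi}
|h(p,p')|\asymp|h(p',p)|,\qquad|h(p,p'')|\leq C\big(|h(p,p')|+|h(p',p'')|\big).
\end{equation}
Take three distinct points of $Z_t$ and their leaves. Fix $b<1$ above our interval of levels, so that $\omega_t^b(\Gamma_0)\geq c$. By (\ref{eq:variance}) and Chebyshev's inequality, there is $\xi\in\Gamma_0$ at which $|h(\xi)|\asymp|h(t)|$ for all six ordered pairs. So (\ref{eq:quasi}) holds on $Z_t$.

Next, $\Phi\geq t'$ on $H_{w'}\cap\Omega$ and $\Phi$ is Lipschitz near $z$. Hence $t'-t\leq C|h(p,p')|$. The same argument with $\Psi$ gives $t-t'\leq C|h(p',p)|$. These two inequalities hold for all $z'\in\MR$.

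Moving a point along its leaf from level $t'$ to level $t$ changes $z'$ and $w'$ by $O(|t-t'|)$. This reduces the two stated estimates to (\ref{eq:quasi}). The last assertion follows by compactness, since $d$ is continuous, controls $|t-t'|$, and vanishes only on the diagonal.
\end{proof}

Let $m$ be Lebesgue measure, and let $m^*(A)=m(\gamma(A))$. For $B=B(z,r)$ with $r$ small, let $E=E(z,r)$ be the open unit ball of the complex norm
\[
X\mapsto r^{-1}\sup_{w'\in\gamma(B)}|X\cdot w'|.
\]

\begin{lemma}\label{lem:balls}
For small $r$ and $0<\delta\leq1$,
\[
z+\tfrac\delta2E\subset B(z,\delta r),\qquad B\subset z+CE,\qquad m(B)\,m^*(B)\asymp r^{2n+2}.
\]
Moreover $m(B(z,2r))\leq Cm(B)$.
\end{lemma}
\begin{proof}
If $z'\in\partial B$, then $d(z,z')=r$, so $z'-z\notin\frac12E$. By connectedness $z+\frac12E\subset B$. The first inclusion follows, since $E(z,\delta r)\supset\delta E$. For $z',z''\in B$, Lemma \ref{lem:quasi} gives
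\[
|(z''-z)\cdot w'|=|h(p,p')-h(p'',p')|\leq Cr,
\]
which is the second inclusion.

Symmetrically, $w+\frac12E'\subset\gamma(B)\subset w+CE'$, where $E'$ is the unit ball of $X\mapsto r^{-1}\sup_{z'\in B}|z'\cdot X|$. So the balanced convex hull $V$ of $\gamma(B)$ is comparable to $E'+\{\tau w:|\tau|\leq1\}$. The $E'$-norm of $w$ is comparable to $1/r$.

By John's theorem, a balanced convex body is comparable to the unit ball after a complex linear change of coordinates, with constants depending only on $n$. It follows that $m(V)\asymp r^{-2}m(E')$. As $E$ is $r$ times the interior of the polar of $V$, it also follows that $m(E)m(V)\asymp r^{2n}$. This proves the volume formula. Comparing it at radii $r$ and $2r$ gives the doubling estimate.
\end{proof}

\subsection{The Monge-Amp\`ere Mass of a Ball}
We use the following auxiliary function. Let $u$ be continuous and plurisubharmonic with $(dd^cu)^n=0$, and let $v$ be holomorphic, with $\Ree v\leq u$ and $|u|,|v|\leq1/4$. Then
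\[
\psi=u+u^2-\Ree(v+v^2/2)
\]
is plurisubharmonic. Since $(\Ree v)^2-\frac12\Ree v^2=\frac12|v|^2$, we have
\begin{equation}\label{eq:psi}
\psi\geq\tfrac12(u-\Ree v)+\tfrac12|v|^2,\qquad
(dd^c\psi)^n=2n(1+2u)^{n-1}du\wedge d^cu\wedge(dd^cu)^{n-1}.
\end{equation}

\begin{lemma}\label{lem:mass}
For small $r$, $\mu(B(z,r))\asymp r^{n+1}$.
\end{lemma}
\begin{proof}
Use affine coordinates $x$, centered at $z$, in which $E$ is comparable to the unit ball. Masses of Monge-Amp\`ere measures are unchanged.

For $z'\in B$ we have $B\subset B(z',Cr)$. Lemma \ref{lem:balls}, applied to both balls, gives $z'+cE\subset B(z',Cr)$. On this set $|\Phi-t|\leq Cr$. So $B$ is covered by boundedly many coordinate balls on whose doubles $|\Phi-t|\leq Cr$. The Chern-Levine-Nirenberg inequality gives $\mu(B)\leq Cr^{n+1}$.

For the lower bound take $u=(\Phi-t)/(Ar)$ and $v=(\eta-t)/(Ar)$, with $A$ a large constant. By (\ref{eq:eta}) and Lemma \ref{lem:quasi}, $|u|+|v|\asymp d(z,\cdot)/r$, and (\ref{eq:psi}) applies on $\overline B$. Hence $\psi\geq c_1>0$ on $\partial B$, while $\psi\leq C\delta$ on $z+\frac\delta2E$.

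Put $Q=c_1/2+c_2|x|^2$, with $c_2>0$ a constant so small that $Q<c_1$ on $\overline B$. Then $U=B\cap\{\psi<Q\}$ is relatively compact in $B$ and contains a coordinate ball of fixed radius. By the comparison principle \cite{BT},
\[
c\leq\int_U(dd^cQ)^n\leq\int_U(dd^c\psi)^n\leq Cr^{-n-1}\mu(B).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}
Let $A\subset\MR$ be compact. Choose a maximal disjoint family of balls $B_i=B(z_i,r)$ with centers in $A$. The balls $B(z_i,Cr)$ cover $A$, and the $B_i$ lie in Euclidean neighborhoods $A_r$ that shrink to $A$ as $r\to0$. By Lemmas \ref{lem:balls} and \ref{lem:mass},
\[
\mu(A)\leq C\sum_i\sqrt{m(B_i)\,m^*(B_i)}\leq C\sqrt{m(A_r)\,m^*(A_r)}.
\]
Letting $r\to0$ and using inner regularity, we get
\begin{equation}\label{eq:three}
\mu(A)^2\leq C\,m(A)\,m^*(A)
\end{equation}
for every Borel set $A$ in our range of levels. Thus $\mu\ll m$ and $\mu\ll m^*$.

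Conversely, let $A$ be compact with $\mu(A)=0$. By (\ref{eq:three}),
\[
m(B_i)\,m^*(B_i)\leq C\mu(B_i)^2=C\mu(B_i\setminus A)^2\leq C\,m(B_i\setminus A)\,m^*(B_i).
\]
Together with doubling, this gives
\[
m(A)\leq C\sum_im(B_i)\leq Cm(A_r\setminus A)\to0.
\]
So $m\ll\mu$, and therefore $m\ll m^*$.

The map $\gamma$ is differentiable wherever $\Phi$ is twice differentiable. Let $N$ be the set of such points at which $D\gamma$ is singular. Sard's lemma, which in equal dimensions needs only pointwise differentiability, gives $m^*(N)=0$. Hence $m(N)=0$.

Let $z\notin N$ be a point of twice differentiability, and let $T$ be the complex tangent space there. The real Hessian of $\Phi$ is nonnegative on $T$. If it vanishes on $X\in T$, then $\Ree(D_X\partial\Phi\cdot Y)=0$ for all $Y\in T$. So $D_X\partial\Phi$ is a complex multiple of $\partial\Phi$. As $X\cdot\partial\Phi=0$, this gives $D_X\gamma=0$, and hence $X=0$.

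Thus $|\MB|<\MA$ on $T\setminus\{0\}$, and $(\Phi_{j\bar k})$ has rank at least $n-1$. This matrix is nonnegative, and $\MA(f'(t))=0$ because $\Phi\circ f$ is harmonic. Since $f'(t)\neq0$, the rank is $n-1$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Approximating an Arbitrary Ring}
We prove Theorem \ref{thm:general}. Choose a large ball containing $K$. The ring between them has a regular outer plate. By (\ref{eq:tame}), applied to its dual, its closed sublevel sets at the levels $1/j$ are tame plates $K^j$ decreasing to $K$.

For large $j$, let $\Phi_j$ be the solution in $\Omega\setminus K^j$. The $\Phi_j$ increase, and
\[
\Phi-\max_{K^j}\Phi\leq\Phi_j\leq\Phi.
\]
So $\Phi_j\to\Phi$ uniformly. By (\ref{eq:strong}), the dual solutions converge uniformly to $\Psi$.

By Proposition \ref{prop:leaves}, $K_t=\bigcap_j\{\Phi_j\leq t\}$ is a decreasing intersection of compact $\C$-convex sets, and so is $\C$-convex. The same holds for $\{\Psi\leq1-t\}$, and therefore for its dual $\Omega_t$. This proves (i).

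Limits of leaves of the rings $\Omega\setminus K^j$ are leaves of $\MR$. So every point of $\MR$, and every point of $\MR^*$, lies on a leaf. With Cauchy's estimate for $f'(t)$, this proves (ii).

Suppose now that one plate is strictly $\C$-convex. Let $w\in\overline{K_t^*}$ and $z\in H_w\cap K_t$, so that $(z,w)\in Z_t$. Take leaves with $g(t)=w$ and $\tilde f(t)=z$. By (L2), $\tilde f\cdot g\equiv1$. Strictness gives $\tilde f=f$ on one boundary line, and so $z=f(t)$. Thus $K_t$ is strictly $\C$-convex.

Finally, let $U\subset\MR$ be a ball with center $a$. For large $A$, the function $\Phi-A|\cdot-a|^2$ has a local maximum at some $z\in U$. Near $z$ we then have $\Phi(z')\leq t+C|z'-z|$, where $t=\Phi(z)$. Take a leaf with $f(t)=z$.

If $\lambda(t)=0$, the point $z/(z\cdot g(t+\e))$ would be within $O(\e^2)$ of $z$. But $\Phi\geq t+\e$ at that point, by (\ref{eq:weak}). So $\lambda(t)\neq0$, and $\eta$ exists as in (\ref{eq:eta}).

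Apply (\ref{eq:psi}) near $z$ with $u=\Phi-t$ and $v=\eta-t$. The function $\psi$ is nonnegative and vanishes only on $H_{g(t)}\cap K_t=\{z\}$. A maximal plurisubharmonic function has no strict local minimum, so $\mu(U)>0$. Hence $(dd^c\Phi)^{n-1}\neq0$ on $U$.\qed

\appendix
\section{Lemmas on a Single Hypersurface}
Let $D=\{\rho<0\}\ni0$ be a bounded $\C$-convex domain, where $\rho$ is $C^1$ near $\partial D$ with nonzero gradient. For $a\in\partial D$ put $\ell_a(z)=\partial\rho(a)\cdot(a-z)$, so that $1-z\cdot\gamma(a)=\ell_a(z)/\ell_a(0)$. Let $L$ be the logarithm of $1-z\cdot w$ on $D\times D^*$ with $L(0,w)=0$. We write $\Arg$ for the principal argument.

\begin{lemma}\label{lem:arg}
Suppose that for $a\in\partial D$ and $z\in\overline D\setminus\{a\}$ we have $\ell_a(z)\neq0$ and
\begin{equation}\label{eq:halfplane}
|\Arg\ell_a(z)|\leq\pi/2+o(1)\qquad\text{uniformly as }|z-a|\to0.
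\end{equation}
Then $L$ extends continuously to $(\overline D\times D^*)\cap\{z\cdot w\neq1\}$, and $\Imm L$ is bounded. There are $r>0$ and a continuous function $\sigma$ on $\partial D$ with
\begin{equation}\label{eq:branch}
\Imm L(z,\gamma(a))=\Arg\ell_a(z)+\sigma(a)\qquad(z\in\overline D,\ 0<|z-a|<r).
\end{equation}
\end{lemma}
\begin{proof}
Small balls centered on $\partial D$ meet $D$ in connected sets. Near a point with $z\cdot w\neq1$ we can therefore write
\[
L(z,w)=L(z_1,w)+\operatorname{Log}\frac{1-z\cdot w}{1-z_1\cdot w}
\]
for a fixed nearby $z_1\in D$. This gives the extension.

For $z$ near $a$, the difference $\Imm L(z,\gamma(a))-\Arg\ell_a(z)$ is continuous by (\ref{eq:halfplane}). It is an argument of $1/\ell_a(0)$, so it is independent of $z$. This is (\ref{eq:branch}).

By (\ref{eq:branch}) and compactness, $\Imm L$ is bounded on $D\times\gamma(\partial D)$. Since $\partial D^*\subset\gamma(\partial D)$, the maximum principle in $w$ bounds it on $D\times D^*$.
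\end{proof}

\begin{lemma}\label{lem:taylor}
Put $T=\MA+\MB$, and $J(a,a')=\Arg\ell_a(a')+\Arg\ell_{a'}(a)$ for $a,a'\in\partial D$.
\begin{enumerate}
\item[(a)] If $D$ is regular, then (\ref{eq:halfplane}) holds and $|\ell_a(z)|\geq c|z-a|^2$ on $\overline D$.
\item[(b)] If $D$ is regular with angle $\theta$, then $\limsup_{a'\to a}|J(a,a')|\leq2\theta$.
\item[(c)] If $\partial\rho$ is differentiable at $a$, and $X$ is a complex tangent vector with $\Ree T(X)>0$, then $J(a,a')\to2\Arg T(X)$ along some sequence $a'\to a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in\overline D$ near $a$, Taylor's formula gives $2\Ree\ell_a(z)\geq c|z-a|^2-C|\ell_a(z)|^2$. With (F4), this proves (a).

Let $Y=a'-a$. Expanding $\rho$ and $\partial\rho$ at $a$, we get
\[
2\Ree\ell_a(a')=\Ree T(Y)+o(|Y|^2),\qquad\ell_a(a')+\ell_{a'}(a)=T(Y)+o(|Y|^2).
\]
Thus the two values of $\ell$ are $\frac12T(Y)\pm i\tau+o(|Y|^2)$, with $\tau$ real.

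For (b), pass to subsequences. If $|\tau|/|Y|^2\to\infty$, then $J\to0$. Otherwise we may assume that $\tau/|Y|^2\to\tau_0$ and that $Y/|Y|$ tends to a vector $X$, necessarily complex tangent. Then $J\to\Arg(T(X)^2/4+\tau_0^2)$. This has modulus at most $2|\Arg T(X)|\leq2\theta$.

For (c), choose $\nu$ with $\partial\rho(a)\cdot\nu=1$, and put
\[
a'=a+sX-s^2\big(x+\tfrac i2\Imm T(X)\big)\nu.
\]
By the intermediate value theorem, $a'\in\partial D$ for some real $x=\frac12\Ree T(X)+o(1)$ as $s\to0$. Both values of $\ell$ are then $\frac12s^2T(X)+o(s^2)$.
\end{proof}

\section{Examples}
We prove the three parts of Proposition \ref{prop:sharp}.

\subsection{A Ball in a Polydisc}
Let $K$ be the closed unit ball and $\Omega=\{\max|z_k|<e\}$. For $a_k\geq0$ with $\sum a_k=1$, and $|c_k|=1$, the functions
\[
f_k=c_ke^\zeta a_k^{(1-\zeta)/2},\qquad g_k=\overline{c_k}\,e^{-\zeta}a_k^{(1+\zeta)/2}
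\]
form a leaf by (L1). So $\{\Phi=t\}$ is the $\ell^q$ sphere of radius $e^t$, where $q=2/(1-t)>2$. Near the $z_n$-axis,
\[
\Phi=\log|z_n|+o(|z_1|^2+\dots+|z_{n-1}|^2),
\]
and the level set has contact of order exactly $q$ with its complex tangent hyperplane. This proves (a).

\subsection{Rank Zero on an Open Set}
Let $\chi\geq0$ be a smooth even convex function, not identically zero, which vanishes on $[-1,1]$. Let $\varphi$ be smooth, even and convex, with $\varphi''(0)>0$ and $\varphi(x)=|x|$ for $|x|\geq1/2$. For large $N$ put
\begin{align*}
K&=\{|z_2|^2+(\Imm z_1)^2+\chi(\Ree z_1)\leq1\},\\
\Omega&=\{\varphi(e^{-N}|z_2+z_1|)+\varphi(e^{-N}|z_2-z_1|)<2\}.
\end{align*}
Both defining functions are smooth, convex and strictly plurisubharmonic. Since $\varphi(x)\geq|x|$, we have $|z_2|<e^N$ on $\Omega$. So $\Phi\geq N^{-1}\log|z_2|$.

For small real $\alpha,\beta$ consider the bounded curves
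\[
z_1=(\alpha+\beta e^{i\pi\zeta})e^{N\zeta^2/2},\qquad z_2=e^{N\zeta}\qquad(\zeta\in S).
\]
On $\Gamma_0$ the number $z_1$ is real and small, so the curve lies in $K$. On $\Gamma_1$ the number $z_1/z_2$ is real and small, so the curve lies in $\partial\Omega$. By the maximum principle it maps $S$ into $\Omega$, and $\Phi\leq\Ree\zeta=N^{-1}\log|z_2|$ along it.

As $e^{i\pi\zeta}$ is not real in $S$, these curves fill a neighborhood of the annulus $\{z_1=0,\ 1<|z_2|<e^N\}$. There $\Phi=N^{-1}\log|z_2|$, which proves (b).

\subsection{Sharpness of (\ref{eq:angle})}
Put $\vartheta(\zeta)=(1-\zeta)\vartheta_0+\zeta\vartheta_1$ and
\[
Q_t(x)=\frac{|x|^2+\sin\vartheta(t)\,\Ree x^2}{\cos\vartheta(t)}\qquad(x\in\C).
\]
Consider the plates
\[
K=\{|z_2|^2+2Q_0(z_1)(1+|z_1/\delta|^2)^\e\leq1\},\qquad
\Omega=\{e^{-2}|z_2|^2+2Q_1(z_1)<1\}.
\]
The Hessian of $Q_0(x)(1+|x/\delta|^2)^\e$ is a positive multiple of $D^2Q_0+O(\e)$, uniformly in $x$ and $\delta$. So for small $\e$ the plates are regular, with angles $\vartheta_0+O(\e)$ and $\vartheta_1$. Fix $\delta$ so small that $K\subset\Omega$. We claim that
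\begin{equation}\label{eq:expansion}
\Phi=t+Q_t(z_1)+o(|z_1|^2),\qquad t=\log|z_2|,
\end{equation}
locally uniformly in $t\in(0,1)$. This gives (c) at the points $(0,z_2)$.

By rotation invariance, $\Phi$ is convex in $\log|z_2|$ for fixed $z_1$. Let $U(x,\zeta)$ be the upper regularization of
\[
\limsup_{s\to0}s^{-2}\big(\Phi(sx,e^\zeta)-\Ree\zeta\big).
\]
The convexity gives $U\leq(1-t)Q_0+tQ_1$, where $t=\Ree\zeta$, and $U$ is plurisubharmonic on $\C\times S$.

For real $\alpha,\beta$, let $x(\zeta)=\alpha e^{i\phi}+\beta e^{-i\phi}$, where $\phi=\vartheta(\zeta)/2+\pi/4$. These graphs cover $\C\times S$. Direct substitution gives
\[
Q_{\Ree\zeta}(x(\zeta))=\Ree\big(\alpha^2e^{i\vartheta(\zeta)}+\beta^2e^{-i\vartheta(\zeta)}\big),
\]
which is harmonic. Since $|x(\zeta)|^2=O(e^{\pi|\Imm\zeta|/2})$, the Phragm\'en-Lindel\"of principle gives $U\leq Q_t$. Hartogs' lemma now gives the upper bound in (\ref{eq:expansion}).

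For the lower bound put $Q_t^*(y)=\max_x(\Ree xy-Q_t(x))=\frac14Q_t(iy)$. If $r(z_1)$ is the radius of the slice of $K$ over $z_1$, then $w\in K^*$ exactly when $|w_2|<\inf_{z_1}|1-z_1w_1|/r(z_1)$, for $w_1$ small. There is a similar formula for $\Omega^*$. So for small $w_1$ the boundaries of $K^*$ and $\Omega^*$ are
\[
\log|w_2|=-j-Q_j^*(w_1)+o(|w_1|^2),\qquad j=0,1,
\]
respectively. The preceding argument, with $w_2=e^{-\zeta}$, gives
\[
\Psi\leq1-t+Q_t^*(w_1)+o(|w_1|^2),\qquad t=-\log|w_2|.
\]
Given $z$, take $w_2=(1-z_1w_1)/z_2$ with $w_1=O(|z_1|)$. By (\ref{eq:weak}), with $t=\log|z_2|$,
\[
\Phi(z)\geq t+\Ree z_1w_1-Q_t^*(w_1)+o(|z_1|^2).
\]
Maximizing over $w_1$ proves (\ref{eq:expansion}).

\end{document}
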